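\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\nA}{\nabla_{\!\mathbf A}}
\newcommand{\mur}{\mu_{\mathrm{rad}}}
\newcommand{\ir}[1]{\int_{\R^2}{#1}\,dx}

\begin{document}

\title[The symmetry threshold for Aharonov-Bohm potentials]{The exact symmetry threshold in Hardy-Sobolev inequalities with an Aharonov-Bohm magnetic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the optimal functions of the Hardy-Sobolev inequality on $\R^2$ with an Aharonov-Bohm magnetic potential are radial. For every exponent $p>2$ and every flux $a\in(0,1/2)$, this happens if and only if the radial solution is linearly stable, the threshold case included. This closes the gap between the symmetry and symmetry breaking ranges of Bonheure, Dolbeault, Esteban, Laptev and Loss. The proof combines a Gagliardo-Nirenberg inequality on the circle with a calibration built from the zero mode of the linearized problem. As applications, we obtain the exact range of validity of a magnetic Hardy inequality with explicit constant, and the symmetry range of the Caffarelli-Kohn-Nirenberg inequality for spinors in dimension $2$.
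\end{abstract}

\subjclass[2020]{Primary 35B06, 26D10; Secondary 81Q10, 35J10, 49K30}
\maketitle

\section{Introduction}\label{Sec:Intro}

A symmetric critical point with a negative direction of second variation cannot be a minimizer. The converse, that linear stability implies global minimality, has no general reason to hold. It does hold for the Caffarelli-Kohn-Nirenberg inequalities: Felli and Schneider~\cite{FS} found the range of instability, and Dolbeault, Esteban and Loss~\cite{DEL} proved symmetry in its complement. It also holds for magnetic rings~\cite{Rings}. In both cases the mode which becomes unstable is explicit. Here we establish the same principle for a magnetic problem in the plane, in which the modulus and the phase are coupled and no formula for this mode is known.

\medskip Consider the \emph{Aharonov-Bohm potential} $\mathbf A=a\,|x|^{-2}\,(x_2,-x_1)$ on $\R^2$ and let $\nA=\nabla+i\,\mathbf A$. Gauge transformations and complex conjugation reduce the flux to $a\in[0,1/2]$. For $p>2$ and $\lambda>-a^2$, let $\mu(\lambda)$ be the optimal constant in the \emph{magnetic Hardy-Sobolev inequality}
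\begin{equation}\label{HS}
\ir{|\nA\psi|^2}+\lambda\ir{\frac{|\psi|^2}{|x|^2}}\ge\mu(\lambda)\left(\ir{\frac{|\psi|^p}{|x|^2}}\right)^{2/p}\quad\forall\,\psi\in\mathcal H\,,
\end{equation}
where $\mathcal H$ is the space of complex valued functions with $\nabla\psi$ and $\psi/|x|$ in $\mathrm L^2(\R^2)$. This is a nonlinear version of the Hardy inequality of Laptev and Weidl~\cite{LW}. Among radial functions, the best constant is
\[
\mur(\lambda)=\frac p2\,(2\pi)^{1-\frac2p}\,(\lambda+a^2)^{\frac12+\frac1p}\left(\frac{2\sqrt\pi\,\Gamma\big(\frac p{p-2}\big)}{(p-2)\,\Gamma\big(\frac p{p-2}+\frac12\big)}\right)^{1-\frac2p}
\]
and it is attained by
\begin{equation}\label{psirad}
\psi_{\rm rad}(x)=\big(|x|^\alpha+|x|^{-\alpha}\big)^{-\frac2{p-2}}\,,\qquad\alpha=\tfrac{p-2}2\,\sqrt{\lambda+a^2}\,.
\end{equation}
Bonheure, Dolbeault, Esteban, Laptev and Loss (see~\cite{BDELL1} and~\cite[Section~4]{BDELL2}) proved that $\mu(\lambda)=\mur(\lambda)$ if $\lambda\le\lambda_\star$ and that $\mu(\lambda)<\mur(\lambda)$ if $\lambda>\lambda_\bullet$, where
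\begin{align*}
\lambda_\star&=4\,\frac{1-4a^2}{p^2-4}-a^2\,,\\
\lambda_\bullet&=\frac{8\big(\sqrt{p^4-a^2(p-2)^2(p+2)(3p-2)}+2\big)-4p\,(p+4)}{(p-2)^3\,(p+2)}-a^2\,.
\end{align*}
The two values agree if $a=0$ or $a=1/2$. For $0<a<1/2$ one has $\lambda_\star<\lambda_\bullet$, and the interval between them was left open. Dolbeault, Frank and Weixler~\cite{DFW} later showed that the case $\lambda=0$ is equivalent to an inequality for spinors. They expressed linear stability as the positivity of a $2\times2$ Schr\"odinger operator and found numerically that stability is lost strictly inside the gap. To our knowledge, symmetry has not been proved for any $\lambda>\lambda_\star$.

\medskip Let $\lambda_c=\lambda_c(a,p)$ be the largest $\lambda$ for which $\psi_{\rm rad}$ is linearly stable (see Section~\ref{Sec:Linear}). Our results, valid for all $p>2$ and $a\in(0,1/2)$, are the following.
\begin{itemize}
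\item Theorem~\ref{Thm:Main} is the main result: $\mu(\lambda)=\mur(\lambda)$ \emph{if and only if} $\lambda\le\lambda_c$. In this range $\psi_{\rm rad}$ is the only optimal function, up to dilations and constant factors.
\item Proposition~\ref{Prop:Bounds} shows that $\lambda_\star<\lambda_c<\lambda_\bullet$, so that neither of the earlier bounds is sharp. It also gives explicit criteria on both sides of $\lambda_c$.
\item Corollary~\ref{Cor:Hardy} replaces the sufficient condition $a^2\le4/(12+p^2)$ in the magnetic Hardy inequality of~\cite[Section~4.3]{BDELL2} by a necessary and sufficient one. Corollary~\ref{Cor:Spinor} identifies the symmetry range in the problem of~\cite{DFW}.
\end{itemize}
The number $\lambda_c$ is characterized by a linear eigenvalue problem on the line, and we have no closed formula for it. Our statements concern optimal functions; we do not classify all critical points.

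\medskip Let us describe the method and its sources. We pass to the cylinder $\R\times\Sp^1$ and label each circle by the $\mathrm L^p$ mass which lies on one side of it. Such changes of variables are familiar in dimension one: see~\cite{BL,DELL}. We then add an exact derivative to the energy density, as in the classical method of calibrations, so that only an inequality on each circle remains. Sharp inequalities on cross-sections were used to prove symmetry in part of the non-magnetic range in~\cite{DEL12}. We need three of them: the magnetic estimate of~\cite{BDELL1}, which rests on~\cite{EHL}; Beckner's inequality~\cite{Beckner}; and a Gagliardo-Nirenberg inequality proved below. The last one is of the type found by Del Pino and Dolbeault~\cite{DD} on $\R^d$ and by Wang and Zhang~\cite{WZ} on $\Sp^d$, $d\ge2$. The symmetry proof of~\cite{BDELL1} discards the radial derivative of the phase. Our calibration keeps track of it through the angular current.

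\medskip Section~\ref{Sec:Prelim} contains the notation, the results that we quote and the definition of $\lambda_c$. The inequality on $\Sp^1$ is proved in Section~\ref{Sec:GN}. In Section~\ref{Sec:Mode} we establish monotonicity properties of the zero mode, which take the place of an explicit formula. Section~\ref{Sec:Symmetry} contains the main theorem and Section~\ref{Sec:Hardy} its applications.

\section{Set-up and preliminary results}\label{Sec:Prelim}

From now on $p>2$ and $a\in(0,1/2)$. We use the constants and the functions of $s\in\R$
\[
\nu=\frac2{p-2}\,,\quad N=\nu+1\,,\quad y_0=\frac2{N+1}\in(0,1)\,,\qquad t=\tanh s\,,\quad V=1-t^2\,.
\]
A dot denotes a derivative in $s$. The circle carries the probability measure $d\sigma=d\theta/(2\pi)$, and $\|\cdot\|_q$ is always the norm of $\mathrm L^q(\Sp^1,d\sigma)$.

\subsection{Reduction to the cylinder}
Let $s=\alpha\log|x|$ with $\alpha$ as in~\eqref{psirad}, and set
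\[
\beta=\frac1{\alpha^2}=\frac{\nu^2}{\lambda+a^2}\,,\qquad m=2\,a\,\beta\,.
\]
Then $\mathcal H$ becomes $\mathrm H^1(\R\times\Sp^1)$ and the left-hand side of~\eqref{HS} is $2\pi\alpha\,Q_\beta[\psi]$, where
\[
Q_\beta[\psi]=\int_\R\Big(\|\dot\psi\|_2^2+\nu^2\,\|\psi\|_2^2+\beta\,\big(\|\partial_\theta\psi-i\,a\,\psi\|_2^2-a^2\,\|\psi\|_2^2\big)\Big)\,ds\,.
\]
Since $k^2-2ak\ge0$ for $k\in\Z$, $Q_\beta$ is nondecreasing in $\beta$. The function $\psi_{\rm rad}$ is a multiple of $w=(\cosh s)^{-\nu}$, which solves $-\ddot w+\nu^2w=\nu N\,w^{p-1}$. We have $w^{p-2}=V$ and $Q_\beta[w]=\nu NM$, with
\[
M:=\int_\R w^p\,ds=\int_{-1}^1(1-z^2)^\nu\,dz\,.
\]
Hence $\mu(\lambda)=\mur(\lambda)$ if and only if
\begin{equation}\label{Goal}
Q_\beta[\psi]\ge\nu NM\quad\text{whenever}\quad\int_\R\|\psi\|_p^p\,ds=M\,.
\end{equation}
For functions of $s$ alone, \eqref{Goal} holds, with equality only for the translates of $w$ multiplied by a constant phase~\cite{Nagy}.

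\subsection{Known inequalities on \texorpdfstring{$\Sp^1$}{S1}}
Let $\psi\in\mathrm H^1(\Sp^1,\mathbb C)$, and let $u_k$ be the Fourier coefficients of $u=|\psi|$. We define
\begin{equation}\label{EHPJ}
E=\|\partial_\theta u\|_2^2\,,\quad H=\sum_{k\in\Z}|k|\,|u_k|^2\,,\quad P=\|\partial_\theta\psi\|_2^2-E\,,\quad J=\Big|\int_{\Sp^1}\mathrm{Im}\big(\overline\psi\,\partial_\theta\psi\big)\,d\sigma\Big|\,.
\end{equation}
Thus $0\le H\le E$, $P\ge0$ is the energy of the phase, and $J$ is the size of the current. It is proved in~\cite[Section~2.2]{BDELL1} that
\[
\|\partial_\theta\psi-\tfrac i2\,\tau\,\psi\|_2^2\ge(1-\tau^2)\,E+\tfrac14\,\tau^2\,\|u\|_2^2\quad\forall\,\tau\in[0,1]\,.
\]
Applied to $\psi$ and to $\overline\psi$, this reads
\begin{equation}\label{Current}
J\le\tau\,E+P/\tau\quad\forall\,\tau\in(0,1]\,.
\end{equation}
We also use Beckner's inequality~\cite{Beckner}: for $2<q<\infty$,
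\begin{equation}\label{Beckner}
\|u\|_q^2\le\|u\|_2^2+(q-2)\,H\,,\quad\text{with equality only if $u$ is constant.}
\end{equation}
Indeed, the dual form of Lieb's sharp Hardy-Littlewood-Sobolev inequality~\cite{Lieb} on $\Sp^1$ is
\[
\|u\|_q^2\le\sum_{k\in\Z}|u_k|^2\prod_{0\le j<|k|}\Big(1+\frac{q-2}{1+q\,j}\Big)\,,
\]
with equality only for multiples of $(1-\epsilon\cos(\theta-\theta_0))^{-1/q}$, $0\le\epsilon<1$. The product is at most $1+(q-2)\,|k|$, and strictly less if $|k|\ge2$.

\subsection{The threshold of linear stability}\label{Sec:Linear}
As in~\cite{BDELL1,DFW}, we perturb $w$ in the first angular modes. Let $\psi_\varepsilon=w+\varepsilon\sqrt2\,(\varphi\cos\theta+i\,\chi\sin\theta)$ with real valued $\varphi,\chi\in C_c^\infty(\R)$. Then
\begin{equation}\label{Second}
Q_\beta[\psi_\varepsilon]-\nu NM^{1-\frac2p}\Big(\int_\R\|\psi_\varepsilon\|_p^p\,ds\Big)^{\frac2p}=\varepsilon^2\,\mathsf q_\beta[\varphi,\chi]+o(\varepsilon^2)\,,
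\end{equation}
where the quadratic form $\mathsf q_\beta$ is defined on $\mathrm H^1(\R,\R^2)$ by
\[
\mathsf q_\beta[\varphi,\chi]=\int_\R\Big(\dot\varphi^2+\dot\chi^2+(\nu^2+\beta)(\varphi^2+\chi^2)-2m\,\varphi\chi-NV\big((N+1)\,\varphi^2+\nu\,\chi^2\big)\Big)\,ds\,.
\]
With $\varphi=f+g$, $\chi=f-g$ and $k_\pm=\sqrt{\nu^2+\beta\mp m}$, we also have
\begin{equation}\label{qfg}
\tfrac12\,\mathsf q_\beta=\int_\R\Big(\dot f^2+\dot g^2+k_+^2f^2+k_-^2\,g^2-N^2\,V(f^2+g^2)-2NVfg\Big)\,ds\,.
\end{equation}

\begin{lemma}\label{Lem:Mode}
There is a number $\beta_c\ge2N-1>1$ such that $\mathsf q_\beta$ is positive definite if $\beta>\beta_c$ and takes negative values if $\beta<\beta_c$. It is a continuous nondecreasing function of $a$. The form $\mathsf q_{\beta_c}$ is nonnegative and its kernel is spanned by a pair of smooth even functions with $0<\chi<\varphi$, which tend to $0$ at infinity together with all their derivatives.
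\end{lemma}
\begin{proof}
The infimum of $\mathsf q_\beta$ on the unit sphere of $\mathrm L^2$ is continuous in $(\beta,a)$, and increases in $\beta$ with slope at least $1-2a$. It is nonincreasing in $a$, because we can restrict it to $\varphi,\chi\ge0$. Since $\mathsf q_{2N-1}[\cosh^{-N},0]=0$, it has a unique zero $\beta_c\ge2N-1$, with the stated dependence on $a$.

For $\beta=\beta_c$ the essential spectrum starts at $k_+^2>0$, so $0$ is the lowest eigenvalue. The coupling term in~\eqref{qfg} has a negative coefficient. By the Perron-Frobenius argument the eigenvalue is simple and we can take $f,g>0$. Hence $f$ and $g$ are even and $|\chi|<\varphi$. The equations are
\begin{equation}\label{System}
\begin{aligned}
-\ddot\varphi+\big(\nu^2+\beta-N(N+1)\,V\big)\varphi&=m\,\chi\,,\\
-\ddot\chi+\big(\nu^2+\beta-\nu N\,V\big)\chi&=m\,\varphi\,.
\end{aligned}
\end{equation}
The operator in the second line is bounded below by $\beta>0$, so that $\chi>0$. Finally, \eqref{System} shows that $\varphi,\chi\in\mathrm H^k(\R)$ for all $k$.
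\end{proof}
We call $(\varphi,\chi)$ the \emph{zero mode} and define
\begin{equation}\label{lambdac}
\lambda_c=\lambda_c(a,p):=\frac{\nu^2}{\beta_c}-a^2\,.
\end{equation}
Thus $\lambda\le\lambda_c$ if and only if $\beta\ge\beta_c$, that is, if and only if $\mathsf q_\beta\ge0$.

\section{A Gagliardo-Nirenberg inequality on \texorpdfstring{$\Sp^1$}{S1}}\label{Sec:GN}

There is no magnetic field in this section. We estimate $\|u\|_p$ by means of $E$ and of an intermediate norm, with no loss at second order around the constants. Let
\[
r=\frac{p^2}{2\,(p-1)}\,,\qquad e_p=N\,\frac{p-r}{r-1}=\frac{p^2}{p^2-2p+2}\,.
\]
Notice that $2<r<p<2r$, $\nu\,(r-2)=y_0$ and $e_p<N$.

\subsection{The inequality}
\begin{proposition}\label{Prop:GN}
Let $u\in\mathrm H^1(\Sp^1)$ be nonnegative and $h=\big(\|u\|_r^2-\|u\|_2^2\big)/(r-2)$. Then
\[
\nu^2\,\|u\|_p^p\le\Big(\nu^2\,\|u\|_2^2+e_p\,E+(2N-y_0-e_p)\,h\Big)\,\|u\|_r^{p-2}\,,
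\]
with equality only if $u$ is constant.
\end{proposition}
\begin{proof}
By homogeneity we can assume that $\|u\|_r=1$. The first step is a form of the inequality of~\cite{EHL} in a new variable. Suppose that $u>0$, and let
\[
\Theta(\theta)=\int_0^\theta u^r\,,\qquad n=1-\frac2r\,(u^r-1)\,,\qquad Z=u^{1+\frac r2}\exp\Big(\frac i2\int_0^\theta n\Big)\,.
\]
Both $u^r$ and $n$ have average $1$, so $Z$ changes sign when $\Theta$ increases by $2\pi$. Wirtinger's inequality $4\int|dZ/d\Theta|^2\,d\Theta\ge\int|Z|^2\,d\Theta$ gives $(r+2)^2E\ge\int_{\Sp^1}u^2\,(u^{2r}-n^2)\,d\sigma$, that is,
\begin{equation}\label{Wirt}
r^2\,(r+2)\,E\ge\int_{\Sp^1}\Big((r-2)\,u^{2r+2}+4\,u^{r+2}-(r+2)\,u^2\Big)\,d\sigma\,.
\end{equation}
By approximation, \eqref{Wirt} also holds if $u\ge0$.

Next we choose $K$, $K_r$, $K_2$ and $K_0$ in such a way that
\[
\Psi(v)=(r-2)\,v^{2r+2}+4\,v^{r+2}-K\,v^p+K_r\,v^r+K_2\,v^2+K_0
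\]
has a zero of order at least $4$ at $v=1$. This means that
\[
(r-2)\,\Pi(2r+2)+4\,\Pi(r+2)-K\,\Pi(p)+K_r\,\Pi(r)+K_2\,\Pi(2)+K_0\,\Pi(0)=0
\]
for every polynomial $\Pi$ of degree at most $3$, which is an invertible Vandermonde system. The choices $\Pi=X(X-2)(X-r)$, $(X-2)(X-r)(X-p)$ and $X(X-r)$ give
\begin{gather*}
K=\frac{4\,r^2\,(r+2)(r-1)}{p\,(p-2)(p-r)}>0\,,\qquad p\,K_0=r^2\,(2r+2-p)-4r>0\,,\\
2\,(r-2)(K_2+r+2)=2\,r^2\,(r+2)-K\,p\,(p-r)\,.
\end{gather*}
Ordered by exponent, the coefficients of $\Psi$ form a list of at most six numbers, whose first and last are positive. There are therefore at most four changes of sign. By Descartes' rule of signs for real exponents~\cite[Part~V, Chapter~1]{PS}, $\Psi$ has at most four positive zeros, counted with multiplicity. Hence $\Psi>0$ on $[0,\infty)\setminus\{1\}$.

Let $\vartheta=(K_2+r+2)/K$. From~\eqref{Wirt}, $\int\Psi(u)\,d\sigma\ge0$ and $\Psi(1)=0$, we get
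\[
\|u\|_p^p\le\frac{r^2\,(r+2)}K\,E+\vartheta\,\|u\|_2^2+1-\vartheta=\frac{e_p}{\nu^2}\,E+\|u\|_2^2+(1-\vartheta)(r-2)\,h\,,
\]
with equality only if $u\equiv1$. It remains to observe that
\[
\nu^2\,(1-\vartheta)(r-2)=\nu\,y_0-e_p+N\,(2-y_0)=2N-y_0-e_p\,.\qedhere
\]
\end{proof}

\subsection{A family of quadratic estimates}
\begin{corollary}\label{Cor:Circle}
Let $A,B>0$ and let $u\in\mathrm H^1(\Sp^1)$ be nonnegative. With
\[
R_1=A\,\big(N\,(E-H)+(2N-y_0)\,H\big)+y_0\,B\,H\,,\qquad R_2=2\,\nu A\,H+2\,B\,H\,,
\]
we have
\[
\nu N\,(A^\nu B)^{1/N}\,\|u\|_p^2\le\nu\,(\nu A+B)\,\|u\|_2^2+\min\{R_1,R_2\}\,,
\]
with equality only if $u$ is constant.
\end{corollary}
\begin{proof}
The estimate with $R_2$ follows from $N(A^\nu B)^{1/N}\le\nu A+B$ and~\eqref{Beckner} with $q=p$. For the other one, write Proposition~\ref{Prop:GN} as $\|u\|_p^p\le X\,\|u\|_r^{p-2}$, that is, $\|u\|_p^{2N}\le X^\nu\,\|u\|_r^2$. The inequality of arithmetic and geometric means gives
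\[
\nu N\,(A^\nu B)^{1/N}\,\|u\|_p^2\le\nu^2A\,X+\nu B\,\|u\|_r^2\,.
\]
By~\eqref{Beckner} with $q=r$ we have $h\le H$. Since $e_p<N<2N-y_0$ and $H\le E$, it follows that
\[
\nu^2X\le\nu^2\,\|u\|_2^2+N\,(E-H)+(2N-y_0)\,H\,,\qquad\nu\,\|u\|_r^2\le\nu\,\|u\|_2^2+y_0\,H\,.\qedhere
\]
\end{proof}

\section{Monotonicity properties of the zero mode}\label{Sec:Mode}

In this section $\beta=\beta_c$ and $s\ge0$. We rewrite~\eqref{System} as a first order system and derive the sign conditions needed in Section~\ref{Sec:Symmetry}.

\subsection{Riccati equations}
Let us define
\[
\tau=\frac\chi\varphi\in(0,1)\,,\quad c=-\frac{\dot\varphi+\nu t\varphi}\varphi\,,\quad\eta=-\frac{\dot\chi+\nu t\chi}\varphi\,,\quad b=c-\tau\eta\,,\quad\xi=\beta-\eta^2\,.
\]
The functions $c$, $\eta$ and $b$ vanish at $s=0$. By~\eqref{System},
\begin{equation}\label{Ric1}
\dot\tau=\tau c-\eta\,,\quad\dot c=c^2+2\nu tc-\beta+m\tau+2NV\,,\quad\dot\eta=m-\beta\tau+\eta\,(2\nu t+c)\,,
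\end{equation}
and consequently
\begin{equation}\label{Ric2}
\dot b=b^2+2\nu tb-\xi\,(1-\tau^2)+2NV\,,\qquad\dot\eta=m-\xi\tau+\eta\,(2\nu t+b)\,.
\end{equation}

\subsection{Sign conditions}
The following observation will be used repeatedly.
\begin{lemma}\label{Lem:Sign}
Let $F\in C^1[0,L)$, $L\le\infty$, tend to $0$ at $L$. Assume that on each component of $\{F<0\}$ we have $F'=-\rho\,S$, with $\rho>0$ and $S$ nondecreasing. If $F(0)\ge0$ or $S(0)\ge0$, then $F\ge0$.
\end{lemma}
\begin{proof}
At the left end of a component, either $F=0$, and then $S>0$ at points arbitrarily close to it, or this end is $0$ and $S(0)\ge0$. In both cases $S\ge0$ on the whole component. So $F$ is nonincreasing there and the component extends to $L$, which contradicts $F\to0$.
\end{proof}

\begin{proposition}\label{Prop:Mode}
On $[0,\infty)$ we have
\begin{gather}
0\le b\le c\le t\,,\qquad0\le\eta\le\tau c\,,\label{Size}\\
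\dot\eta\ge0\,,\qquad\dot b\le V\,,\qquad\dot b+2\,\tau\dot\eta\ge y_0\,V\,.\label{Mono}
\end{gather}
Moreover $b>0$ on $(0,\infty)$, and $\tau\to1$, $b\to0$, $\dot\eta\to0$ as $s\to\infty$.
\end{proposition}
\begin{proof}
With $f=(\varphi+\chi)/2$ and $g=(\varphi-\chi)/2$, we introduce
\[
\gamma=t-c\,,\quad\omega=\frac{\dot\tau}{1-\tau^2}\,,\quad\kappa=\frac gf=\frac{1-\tau}{1+\tau}\,,\quad c_+=-\frac{\dot f}f-\nu t\,,\quad c_-=-\frac{\dot g}g-\nu t\,.
\]
Then $\dot\kappa=-2\omega\kappa$, $c_+=c-(1-\tau)\,\omega$, $c_-=c_++2\omega$, and
\begin{equation}\label{Ric3}
\dot c_\pm=c_\pm^2+2\nu t\,c_\pm-(\beta\mp m)+NV\,(1+\kappa^{\pm1})\,.
\end{equation}
Each function $F$ below tends to $0$ at infinity, by Lemma~\ref{Lem:Mode}, the differential equations and the bounds of the preceding steps.

\smallskip\noindent\emph{Step 1: $\dot\tau\ge0$.} The function $F=\varphi^2\dot\tau$ vanishes at $0$ and
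\begin{equation}\label{tau}
\dot F=-\varphi^2\,\big(m\,(1-\tau^2)-2NV\tau\big)\,.
\end{equation}
The bracket increases where $\dot\tau<0$, so Lemma~\ref{Lem:Sign} applies.

\smallskip\noindent\emph{Step 2: $\gamma\ge0$.} The function $F=\gamma\,\varphi\,V^{N/2}$ vanishes at $0$ and $\dot F=-\varphi\,V^{N/2}\,(m\tau-\beta+2N-1)$. We use Step~1 and Lemma~\ref{Lem:Sign}. In particular $c_+\le c\le t$.

\smallskip\noindent\emph{Step 3: $\dot c_+>0$.} Let $F=f^2\dot c_+$. Differentiating~\eqref{Ric3}, we find for $s>0$ that
\[
\dot F=-2f^2\,V\,\big(N\,(1+\kappa)\,t+N\omega\kappa-\nu\,c_+\big)<0\,.
\]
Hence $F>0$, and $0<c_+\le c$ on $(0,\infty)$.

\smallskip\noindent\emph{Step 4: $\omega\le t$.} Let $F=fg\,V\,(t-\omega)$, so that $F(0)=0$. The difference of the equations~\eqref{Ric3} gives $\dot F=-fg\,V\,S$ with
\[
S=2t\,(Nt+c_+)-V-m+\frac N2\,\frac V\kappa\,(1-\kappa^2)\,.
\]
The logarithmic derivative of $V/\kappa$ is $2\,(\omega-t)$. By Steps~1 and~3, $S$ increases where $\omega>t$, and Lemma~\ref{Lem:Sign} applies.

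\smallskip\noindent\emph{Step 5: $\tau$ is a convex function of $t$.} We denote by a prime the derivative $V^{-1}\,d/ds$ with respect to $t\in[0,1)$. Let $\ell=Nt+c\ge0$ and $\varrho=(1-\tau^2)/V$. Then
\begin{equation}\label{rho}
(V\varphi^2)'=-2\,\ell\,\varphi^2\,,\qquad\tau'=\omega\varrho\,,\qquad V\varrho'=2t\varrho-2\tau\tau'=2\varrho\,(t-\tau\omega)\ge0\,.
\end{equation}
From~\eqref{tau}, and by differentiating $V\gamma'=\beta-2N+1-m\tau+2Nt\gamma-\gamma^2$, we obtain
\begin{equation}\label{second}
V\tau''=2\,\ell\,\tau'+2N\tau-m\varrho\,,\qquad V\gamma''=2\,\ell\,\gamma'+2N\gamma-m\tau'\,.
\end{equation}
The function $V\varphi^2\,(1+\gamma')$ tends to $0$ and has derivative $-\varphi^2\,\big(2\,(N+1)\,c+m\tau'\big)\le0$. Therefore $\gamma'\ge-1$, and $V\gamma''\ge-2\,\ell-m\tau'$.

Now let $F=V^2\varphi^2\,\tau''$. Since $\tau'\ge0$ and $\tau'(0)=0$, we have $F(0)\ge0$, and $\tau'>0$ wherever $F<0$. On that set, by~\eqref{second},
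\[
F'=-V\varphi^2\,\tau'\,S\,,\qquad S=m\,\varrho'/\tau'+2\gamma'-2\,(2N+1)\,.
\]
Using $\tau''<0$, $\varrho'\ge0$ and $V\varrho''=4t\varrho'+2\varrho-2\tau'^2-2\tau\tau''$, we get
\[
V\tau'S'\ge m\,V\varrho''+2\tau'\,V\gamma''\ge4m\,\big(t\varrho'-\tau'^2\big)+2\,\big(m\varrho-2\,\ell\,\tau'\big)\,.
\]
The last bracket equals $2N\tau-V\tau''>0$. By~\eqref{rho} and $0\le\omega\le t$,
\[
V\,\big(t\varrho'-\tau'^2\big)=\varrho\,\big(2t\,(t-\tau\omega)-(1-\tau^2)\,\omega^2\big)\ge\varrho\,t^2\,(1-\tau)^2\ge0\,.
\]
Thus $S'>0$ where $F<0$, and Lemma~\ref{Lem:Sign} gives $\tau''\ge0$.

\smallskip\noindent\emph{Step 6: $\dot\gamma\ge0$.} Let $F=V\varphi^2\gamma'$. Then $F(0)\ge0$ by Step~2, and $F'=-\varphi^2\,(m\tau'-2N\gamma)$. By Step~5 the bracket increases where $\gamma'<0$, so Lemma~\ref{Lem:Sign} applies.

\smallskip\noindent\emph{Step 7: $\dot\eta\ge0$.} Since $\eta=\tau c-\dot\tau$, we have $b=(1-\tau^2)\,c_++\dot\tau$. Hence $b/V=\varrho\,c_++\tau'$ is nondecreasing, and positive for $s>0$. For $F=\varphi^2\dot\eta$, the equations~\eqref{Ric1} give
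\[
\dot F=-\varphi^2\,V\,S\,,\qquad S=m\,b/V-2\,(2N-1)\,\eta\,.
\]
Here $S(0)=0$ and $S$ increases where $\dot\eta<0$, so $\dot\eta\ge0$ by Lemma~\ref{Lem:Sign}. Then $\eta\ge0$, which completes the proof of~\eqref{Size}. Moreover $\dot b=V-\dot\gamma-\dot\tau\eta-\tau\dot\eta\le V$.

\smallskip\noindent\emph{Step 8: the last inequality in~\eqref{Mono}.} By~\eqref{Ric1},
\[
\varphi^2\,(\dot b+2\tau\dot\eta)=\dot\varphi^2+\dot\chi^2-(\nu^2t^2+\beta)(\varphi^2+\chi^2)+2m\,\varphi\chi+2NV\varphi^2\,.
\]
Let $F=\varphi^2\,(\dot b+2\tau\dot\eta-y_0V)$. From~\eqref{System} and~\eqref{Size} we deduce that
\[
\dot F=-2V\varphi^2\,\big(2Nt-\nu\,(c+\tau\eta)-y_0\,(Nt+c)\big)\le-2V\varphi^2\,t\,\big(2-y_0\,(N+1)\big)=0\,,
\]
so $F\ge0$.

\smallskip\noindent\emph{Step 9: limits.} The bounded monotone functions $\tau$, $\gamma$ and $\eta$ converge at infinity. So do the right-hand sides in~\eqref{Ric1}, whose limits must then be $0$. In the limit, $\eta=\tau c$ and $c^2+2\nu c=\beta-m\tau$, and the third equation becomes $m\,(1-\tau^2)=0$. Hence $\tau\to1$ and $b\to0$.
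\end{proof}

\subsection{A barrier}
Let $z_\flat=t-b/2$. By Proposition~\ref{Prop:Mode} we have $t/2\le z_\flat\le t$ and $\dot z_\flat\ge V/2$, and $z_\flat$ is a diffeomorphism of $[0,\infty)$ onto $[0,1)$. Notice also that $\xi>0$, as $\eta\le1<\beta$.
\begin{lemma}\label{Lem:Barrier}
Let $\bar\tau=(m+2\nu z_\flat\eta)/\xi$. Then $0<\bar\tau\le1$ and $\xi\,(1-\bar\tau^2)\ge2\nu\,(1-z_\flat^2)$.
\end{lemma}
\begin{proof}
The function $\bar\tau$ is positive and nondecreasing, and it tends to $1$ by~\eqref{Ric2}. Hence $\Sigma=\xi\,(1-\bar\tau^2)-2\nu\,(1-z_\flat^2)$ tends to $0$. We can write~\eqref{Ric2} as
\[
2\dot z_\flat=\xi\,(1-\tau^2)-2\nu\,(1-z_\flat^2)-\big(1+\tfrac\nu2\big)\,b^2\,,\qquad\dot\eta=\xi\,(\bar\tau-\tau)+N\,b\,\eta\,,
\]
so that $2\,(\dot z_\flat-\bar\tau\dot\eta)\le\Sigma-\xi\,(\bar\tau-\tau)^2\le\Sigma$. Since $\dot\xi\le0$,
\[
\dot\Sigma=(1+\bar\tau^2)\,\dot\xi-4\nu\,\bar\tau\,\eta\,\dot z_\flat+4\nu z_\flat\,(\dot z_\flat-\bar\tau\dot\eta)\le2\nu z_\flat\,\Sigma\,.
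\]
If $\Sigma$ were negative at some point, it would decrease from there on and could not tend to $0$.
\end{proof}

\section{Symmetry in the magnetic Hardy-Sobolev inequality in \texorpdfstring{$\R^2$}{R2}}\label{Sec:Symmetry}

We state the main result, construct the calibration (Section~\ref{Sec:Calibration}), integrate it along the cylinder (Section~\ref{Sec:Proof}), and finally locate the threshold (Section~\ref{Sec:Bounds}).

\subsection{The symmetry result}
\begin{theorem}\label{Thm:Main}
Let $p>2$, $a\in(0,1/2)$ and $\lambda>-a^2$, and let $\lambda_c$ be given by~\eqref{lambdac}.
\begin{enumerate}
\item[(i)] If $\lambda\le\lambda_c$, then $\mu(\lambda)=\mur(\lambda)$. Equality holds in~\eqref{HS} if and only if $\psi$ is a constant multiple of $\psi_{\rm rad}(\cdot/R)$ for some $R>0$.
\item[(ii)] If $\lambda>\lambda_c$, then $\mu(\lambda)<\mur(\lambda)$ and no optimal function is radial.
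\end{enumerate}
\end{theorem}
Part (ii) follows from~\eqref{Second} and Lemma~\ref{Lem:Mode}. As $Q_\beta$ is nondecreasing in $\beta$, it is enough for (i) to prove~\eqref{Goal}, and to find its cases of equality, when $\beta=\beta_c$. We assume that $\beta=\beta_c$ in the next two subsections.

\subsection{A calibration}\label{Sec:Calibration}
Here and in Section~\ref{Sec:Proof}, the functions $t$, $V$, $\tau$, $c$, $\eta$, $b$, $\xi$ and their derivatives are evaluated at an auxiliary point $\zeta\ge0$. For $z\in(0,1)$, let
\[
\delta=z-t(\zeta)\,,\qquad C(\zeta,z)=b(\zeta)+\min\{y_0\,\delta,\,2\,\delta\}\,,\qquad\bar\zeta(z)=z_\flat^{-1}(z)\,.
\]
For $0\le\zeta\le\bar\zeta(z)$ we have $0\le C\le z$ and $0\le\eta\le t\le2z$. At $\zeta=\bar\zeta(z)$ we have $\delta=-b/2<0$ and $C=0$. For $H,J\ge0$, define
\begin{equation}\label{W}
\mathcal W(z,H,J)=\max_{0\le\zeta\le\bar\zeta(z)}\big(C(\zeta,z)\,H+\eta(\zeta)\,J\big)\,.
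\end{equation}
This function is locally Lipschitz, as one sees by writing $\zeta=\epsilon\,\bar\zeta(z)$ with $\epsilon\in[0,1]$, and
\begin{equation}\label{Wbound}
0\le\mathcal W(z,H,J)\le z\,(H+2J)\,.
\end{equation}

\begin{lemma}\label{Lem:Calibration}
Let $z\in(0,1)$, let $E$, $H$, $P$, $J$ be given by~\eqref{EHPJ} for some function of $\mathrm H^1(\Sp^1,\mathbb C)$, and let $\zeta$ be the largest maximizer in~\eqref{W}. Set
\begin{align*}
\mathcal S&=\beta\,(E+P)-m\,J-\big(C\sqrt E+\eta\sqrt P\big)^2-\eta^2E-2\nu z\,(CH+\eta J)\,,\\
T_y&=(\dot b-y\,V)\,H+\dot\eta\,J\,.
\end{align*}
\begin{enumerate}
\item[(i)] If $\delta\ge0$, then $\mathcal S+T_{y_0}\ge(1-z^2)\,\big(N\,(E-H)+(2N-y_0)\,H\big)$.
\item[(ii)] If $\delta\le0$, then $\mathcal S+T_2\ge2\nu\,(1-z^2)\,H$.
\item[(iii)] If $\zeta=\bar\zeta(z)$, then $\mathcal S\ge2\nu\,(1-z^2)\,H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y=y_0$ in case (i) and $y=2$ in case (ii), so that $C=b+y\,\delta$. With $\hat J=\tau E+P/\tau$, we have $E+P=(1-\tau^2)\,E+\tau\hat J$ and $2\sqrt{EP}\le\hat J$. Hence
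\[
\mathcal S+T_y\ge\big(\xi\,(1-\tau^2)-C^2\big)E+(\xi\tau-C\eta)\,\hat J+(\dot\eta-m-2\nu z\eta)\,J+(\dot b-yV-2\nu zC)\,H\,.
\]
The coefficient $\xi\tau-C\eta=\beta\tau-\eta\,(c+y\,\delta)$ is nonnegative, because $0\le\eta\le\tau$ and $c+y\,\delta\le z<\beta$. By~\eqref{Current} we can therefore replace $\hat J$ by $J$. According to~\eqref{Ric2} and~\eqref{Mono},
\[
\xi\,(1-\tau^2)-b^2=2NV-\dot b+2\nu tb\ge NV\,.
\]
Together with the second equation in~\eqref{Ric2} and $H\le E$, this yields
\begin{equation}\label{Key}
\mathcal S+T_y\ge\big(NV-(C^2-b^2)\big)(E-H)+\big((2N-y)\,V-G\big)\,H-(2\nu+y)\,\delta\,\eta\,J\,,
\end{equation}
where
\[
G=C^2-b^2+2\nu\,(zC-tb)\,,\qquad C^2-b^2=y\,\delta\,(2b+y\,\delta)\,,\qquad zC-tb=\delta\,(b+y\,z)\,.
\]

(i) If $\delta=0$, the claim is~\eqref{Key}. Let $\delta>0$. Then $\zeta<\bar\zeta(z)$. Near $\zeta$, the derivative of the function maximized in~\eqref{W} is $T_{y_0}$, and $T_{y_0}\ge\dot\eta\,(J-2\tau H)$ by~\eqref{Mono}. If we had $J>2\tau H$, this function would be nondecreasing near $\zeta$, and $\zeta$ would not be the largest maximizer. Thus $J\le2\tau H$. Using~\eqref{Size} and $t\le z$, we find that
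\begin{align*}
G+2\,(2\nu+y_0)\,\delta\,\eta\,\tau&=\delta\,\big(y_0\,(2c+y_0\,\delta)+2\nu\,(c+\tau\eta+y_0\,z)\big)\\
&\le\delta\,\big(y_0\,(z+t)+2\nu\,(2t+y_0\,z)\big)\\
&\le\big(y_0+\nu\,(2+y_0)\big)(z^2-t^2)=(2N-y_0)(z^2-t^2)\,.
\end{align*}
Also $C^2-b^2\le z^2-t^2\le N\,(z^2-t^2)$. Since $V-(z^2-t^2)=1-z^2$, the claim follows from~\eqref{Key}.

(ii) Now $0\le C\le b$ and $|\delta|\le b/2$. The first and the last terms in~\eqref{Key} are nonnegative, and
\[
-G\ge2\nu\,|\delta|\,(b+2z)\ge2\nu\,|\delta|\,(|\delta|+2z)=2\nu\,(t^2-z^2)\,.
\]
As $2N-2=2\nu$, the coefficient of $H$ in the middle term is at least $2\nu\,(1-z^2)$.

(iii) Here $C=0$ and $z=z_\flat(\zeta)$. By~\eqref{Current} and Lemma~\ref{Lem:Barrier},
\[
\mathcal S=\xi\,(E+P-\bar\tau J)\ge\xi\,(1-\bar\tau^2)\,E\ge2\nu\,(1-z^2)\,H\,.\qedhere
\]
\end{proof}

\subsection{Proof of the symmetry result}\label{Sec:Proof}
\begin{proof}[Proof of Theorem~\ref{Thm:Main}\,(i)]
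Let $\psi\in\mathrm H^1(\R\times\Sp^1)$ and $u=|\psi|$, with $\int_\R\|u\|_p^p\,ds=M$. The quantities~\eqref{EHPJ} are now functions of $s$, and
\[
Q_\beta[\psi]\ge\int_\R\mathcal L\,ds\,,\qquad\mathcal L:=\|\dot\psi\|_2^2+\nu^2\,\|u\|_2^2+\beta\,(E+P)-m\,J\ge0\,.
\]
We define a continuous nondecreasing function $z:\R\to[-1,1]$ by
\[
\int_{-1}^{z(s)}(1-v^2)^\nu\,dv=\int_{-\infty}^s\|u\|_p^p\,ds'\,.
\]
On the open interval $I=\{0<z<1\}$ it is locally absolutely continuous, with
\begin{equation}\label{Clock}
(1-z^2)^\nu\,\dot z=\|u\|_p^p\,,\qquad\int_I\|u\|_p^p\,ds=\frac M2\,.
\end{equation}

\smallskip\noindent\emph{Step 1: completing a square.} Since $u$ and $\psi$ are in $\mathrm H^1$, an expansion in Fourier series shows that $\|u\|_2^2$, $H$ and $J$ belong to $\mathrm W^{1,1}(\R)$. Let $\Lambda$ be the Fourier multiplier $|k|$ and $D\psi=\dot\psi+\nu z\psi$. Write $\psi=u\,\Omega$ with $|\Omega|=1$, taking $\Omega=1$ where $\psi=0$. Almost everywhere we have $\dot u=\mathrm{Re}(\overline\Omega\,\dot\psi)$ and $-i\,\partial_\theta\psi=\Omega\,(j-i\,\partial_\theta u)$, where $j$ is real and $\|j\|_2^2=P$. For almost every $s$, with a sign which depends on $s$,
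\[
\dot H+2\nu zH=2\,\mathrm{Re}\,\langle\Omega\,\Lambda u,D\psi\rangle\,,\qquad\dot J+2\nu zJ=\pm\,2\,\mathrm{Re}\,\langle-i\,\partial_\theta\psi,D\psi\rangle\,.
\]
As $\|\Lambda u\|_2^2=E$, we obtain for all numbers $C,\eta\ge0$ that
\begin{equation}\label{Square}
\begin{aligned}
\|D\psi\|_2^2+C\,(\dot H+2\nu zH)+\eta\,(\dot J+2\nu zJ)&\ge-\|C\,\Lambda u\pm\eta\,j\|_2^2-\eta^2E\\
&\ge-\big(C\sqrt E+\eta\sqrt P\big)^2-\eta^2E\,.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: differentiating the calibration.} The function $W(s)=\mathcal W(z(s),H(s),J(s))$ is locally absolutely continuous on $I$. Fix $s\in I$ such that $\psi(s,\cdot)\in\mathrm H^1(\Sp^1)$, \eqref{Clock} and~\eqref{Square} hold, and $z$, $H$, $J$, $W$ are differentiable. Let $\zeta$ be the largest maximizer at $s$. Set $\iota=1$ if $\zeta<\bar\zeta(z(s))$ and $\iota=0$ otherwise. Since $z$ is nondecreasing, $\zeta+\iota\,\varepsilon$ is admissible in~\eqref{W} at $s+\varepsilon$ for small $\varepsilon\ge0$. Therefore
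\[
W(s+\varepsilon)\ge C\big(\zeta+\iota\,\varepsilon,z(s+\varepsilon)\big)\,H(s+\varepsilon)+\eta(\zeta+\iota\,\varepsilon)\,J(s+\varepsilon)\,,
\]
with equality at $\varepsilon=0$. Taking right derivatives, we get
\[
\dot W\ge C\,\dot H+\eta\,\dot J+y\,\dot z\,H+\iota\,T_y\,.
\]
Here $y=y_0$ if $\delta>0$, $y=2$ if $\delta<0$ (in particular if $\iota=0$), and $y$ is one of these two values if $\delta=0$. By~\eqref{Square} and Lemma~\ref{Lem:Calibration}, in all cases,
\[
\|D\psi\|_2^2+\beta\,(E+P)-m\,J+\dot W\ge\mathcal S+\iota\,T_y+y\,\dot z\,H\ge\min\{R_1,R_2\}\,,
\]
where $R_1$ and $R_2$ are as in Corollary~\ref{Cor:Circle} with $A=1-z^2$ and $B=\dot z$. The resulting inequality does not involve $\zeta$, so no regularity of $\zeta$ as a function of $s$ is needed.

\smallskip\noindent\emph{Step 3: integration.} We have the identity
\[
\|\dot\psi\|_2^2+\nu^2\,\|u\|_2^2+\frac d{ds}\big(\nu z\,\|u\|_2^2\big)=\|D\psi\|_2^2+\nu\,(\nu A+B)\,\|u\|_2^2\,.
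\]
By~\eqref{Clock}, $(A^\nu B)^{1/N}=\|u\|_p^{p-2}$, and $B>0$ unless $u(s,\cdot)\equiv0$. Step~2 and Corollary~\ref{Cor:Circle} give
\begin{equation}\label{Pointwise}
\mathcal L+\frac d{ds}\big(\nu z\,\|u\|_2^2+W\big)\ge\nu N\,\|u\|_p^p\quad\text{a.e. on }I\,,
\end{equation}
and the inequality is strict where $u(s,\cdot)$ is not constant.

At the left end of $I$, $z$ tends to $0$ while $\|u\|_2^2$, $H$ and $J$ are bounded. At the right end these three functions tend to $0$, since either this end is $+\infty$ or $\psi$ vanishes beyond it. By~\eqref{Wbound}, the integration of~\eqref{Pointwise} produces no boundary term, and $\int_I\mathcal L\,ds\ge\nu NM/2$. The same argument applied to $\psi(-s,\theta)$ gives the same bound on $\{-1<z<0\}$. This proves~\eqref{Goal}.

\smallskip\noindent\emph{Step 4: equality.} The two intervals carry all the mass. So equality in~\eqref{Goal} forces $u$ to be independent of $\theta$. Then $E=0$, $J\le P$ by~\eqref{Current}, and
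\[
\nu NM=Q_\beta[\psi]\ge Q_\beta[u]+(\beta-m)\int_\R P\,ds\ge\nu NM+(\beta-m)\int_\R P\,ds\,.
\]
Since $m<\beta$, we get $P=0$, so $\psi$ depends only on $s$. It is then a translate of $w$ multiplied by a constant phase.
\end{proof}

\subsection{Explicit estimates of the threshold}\label{Sec:Bounds}
By Theorem~\ref{Thm:Main}, any estimate of the quadratic form $\mathsf q_\beta$ is now a statement on symmetry. In terms of $\lambda$,
\[
k_\pm=\nu\,\sqrt{\frac{\lambda+(1\mp a)^2}{\lambda+a^2}}\,.
\]
We set $D_\pm=k_\pm\,(k_\pm+1)-N^2$ and $\mathsf I(k)=\int_\R(\cosh s)^{-k-2}\,ds=\sqrt\pi\,\Gamma\big(\tfrac{k+2}2\big)/\Gamma\big(\tfrac{k+3}2\big)$.

\begin{proposition}\label{Prop:Bounds}
Let $p>2$ and $a\in(0,1/2)$. Then $\lambda_\star<\lambda_c<\lambda_\bullet$. Moreover, for $\lambda>-a^2$:
\begin{enumerate}
\item[(i)] if $D_+>0$ and $D_+D_-\ge N^2$, then $\lambda\le\lambda_c$;
\item[(ii)] if $D_+\le0$ or $D_+D_-\,\mathsf I(2k_+)\,\mathsf I(2k_-)<N^2\,\mathsf I(k_++k_-)^2$, then $\lambda>\lambda_c$.
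\end{enumerate}
\end{proposition}
\begin{proof}
An integration by parts in~\eqref{qfg} gives
\[
\tfrac12\,\mathsf q_\beta=\int_\R\Big((\dot f+k_+tf)^2+(\dot g+k_-tg)^2+V\,\big(D_+f^2+D_-\,g^2-2Nfg\big)\Big)\,ds\,.
\]
This proves (i). For (ii), take $f$ and $g$ proportional to $\cosh^{-k_+}$ and $\cosh^{-k_-}$. Similarly,
\[
\mathsf q_\beta=\int_\R\Big((\dot\varphi+Nt\varphi)^2+(\dot\chi+\nu t\chi)^2+(\beta-2N+1)\,\varphi^2+\beta\,\chi^2-4a\beta\,\varphi\chi\Big)\,ds\,.
\]
If $\lambda=\lambda_\star$, then $(1-4a^2)\,\beta=2N-1$ and the last three terms add up to $\beta\,(\chi-2a\varphi)^2$. The three squares vanish together only if $\varphi=\chi=0$, so $\beta>\beta_c$ by Lemma~\ref{Lem:Mode}.

The value $\lambda=\lambda_\bullet$ corresponds to the positive root of $(\beta-2N+1)\big(\beta+\frac1{2N+1}\big)=4a^2\beta^2$. For this $\beta$, the form $\mathsf q_\beta$ vanishes on a nonzero pair of multiples of $\cosh^{-N}$, which is the test function of~\cite{BDELL1}. This pair is not proportional to the zero mode, for which $\tau<1$ and $\tau\to1$. Hence $\beta<\beta_c$.
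\end{proof}

\section{Magnetic Hardy and Caffarelli-Kohn-Nirenberg inequalities in \texorpdfstring{$\R^2$}{R2}}\label{Sec:Hardy}

The inequalities of this section are equivalent to~\eqref{HS}, by arguments from~\cite{BDELL2,DFW}. Theorem~\ref{Thm:Main} determines their symmetry ranges.

\subsection{A magnetic Hardy inequality}
By Lemma~\ref{Lem:Mode}, $a\mapsto\lambda_c(a,p)$ is continuous and decreasing. By Proposition~\ref{Prop:Bounds}, it is positive if $a^2\le4/(12+p^2)$, where $\lambda_\star\ge0$, and it tends to $-1/4$ as $a\to1/2$. It therefore has a unique zero $a_c(p)$, and
\[
\frac2{\sqrt{12+p^2}}<a_c(p)<\frac12\,.
\]

\begin{corollary}\label{Cor:Hardy}
Let $q\in(1,\infty)$, $p=2q/(q-1)$, $a\in(0,1/2)$ and $\lambda>-a^2$. The inequality
\[
\ir{|\nA\psi|^2}+\lambda\ir{\frac{|\psi|^2}{|x|^2}}\ge\mur(\lambda)\left(\ir{\frac{|\phi|^q}{|x|^2}}\right)^{-\frac1q}\ir{\frac\phi{|x|^2}\,|\psi|^2}
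\]
holds for all $\psi\in\mathcal H$ and all real valued $\phi\in\mathrm L^q(\R^2,|x|^{-2}dx)\setminus\{0\}$ if and only if $\lambda\le\lambda_c$. In the Hardy case $\lambda=0$, this condition is $a\le a_c(p)$. When it is satisfied, equality with $\psi\ne0$ holds exactly if $\psi$ is as in Theorem~\ref{Thm:Main}\,(i) and $\phi$ is a positive multiple of $|\psi|^{p-2}$.
\end{corollary}
\begin{proof}
By H\"older's inequality, the supremum of the right-hand side over $\phi$ is equal to $\mur(\lambda)\,\big(\int_{\R^2}|\psi|^p\,|x|^{-2}\,dx\big)^{2/p}$. It is attained only by the positive multiples of $|\psi|^{p-2}$. We conclude with Theorem~\ref{Thm:Main}.
\end{proof}

As an example, take $p=4$ and $\lambda=0$. The bounds $\lambda_\star$ and $\lambda_\bullet$ leave open the fluxes between $0.3779\ldots$ and $0.3810\ldots$ With $T=(1+a)/a^2$, the quantities in Proposition~\ref{Prop:Bounds} are
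\[
N^2=4\,,\qquad D_+D_-=T^2-10\,T+8\,,\qquad\frac{\mathsf I(k_++k_-)^2}{\mathsf I(2k_+)\,\mathsf I(2k_-)}=1-\frac{a^2}{(1+a)(2+a)}\,.
\]
Criterion (i) holds at $a=0.3794$ and criterion (ii) at $a=0.3799$, so that $0.3794\le a_c(4)<0.3799$.

\subsection{Caffarelli-Kohn-Nirenberg inequalities}
For $\mathsf a\le0$, the substitution $\phi=|x|^{\mathsf a}\,\psi$ of~\cite[Section~4.2]{BDELL2} turns~\eqref{HS} into
\[
\ir{\frac{|\nA\phi|^2}{|x|^{2\mathsf a}}}\ge(\mathsf a^2-\lambda)\ir{\frac{|\phi|^2}{|x|^{2\mathsf a+2}}}+\mu(\lambda)\left(\ir{\frac{|\phi|^p}{|x|^{\mathsf ap+2}}}\right)^{2/p}.
\]
The optimal functions of this inequality are thus radial if and only if $\lambda\le\lambda_c$.

Finally, let $\sigma_1$ and $\sigma_2$ be the first two Pauli matrices. For spinors $\Phi:\R^2\to\mathbb C^2$, consider
\begin{equation}\label{SCKN}
\ir{\frac{|(\sigma_1\partial_1+\sigma_2\partial_2)\,\Phi|^2}{|x|^{2a}}}\ge\mathsf C_{a,p}\left(\ir{\frac{|\Phi|^p}{|x|^{ap+2}}}\right)^{2/p}.
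\end{equation}
According to~\cite[Theorem~1]{DFW}, for $a\in(0,1/2)$ and $p>2$ the optimal constant is $\mathsf C_{a,p}=\mu(0)$, and~\eqref{SCKN} has a radial optimizer if and only if~\eqref{HS} with $\lambda=0$ has one. With Theorem~\ref{Thm:Main}, this gives our last result.

\begin{corollary}\label{Cor:Spinor}
Let $p>2$ and $a\in(0,1/2)$. Inequality~\eqref{SCKN} has a radial optimizer if and only if $a\le a_c(p)$. In that case $\mathsf C_{a,p}=\mur(0)$, and otherwise $\mathsf C_{a,p}<\mur(0)$.
\end{corollary}

\end{document}
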